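# Toughness 5/3 forces a fractional Hamiltonian cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** How tough must a graph be for the subtour relaxation of the Hamiltonian cycle problem to be feasible? The best known bounds on this threshold were 3/2 and 2. We prove that toughness 5/3 suffices and that toughness 13/8 does not. For fractional cycles through a prescribed set of vertices we determine the threshold exactly: it is 5/3. We also show that the toughness thresholds for fractional Hamiltonicity, positive resistance curvature and nonnegative resistance curvature are equal, and that every 5/3-tough graph has positive conductances of constant resistance curvature.

## 1. Introduction

Graphs are finite and simple. For $G=(V,E)$ and $U\subseteq V$, let $\partial U$ be the set of edges with exactly one end in $U$, and $E[U]$ the set with both ends in $U$. We write $x(F)=\sum_{e\in F}x_e$.

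Fix a set $Z\subseteq V$ of *terminals*. Let $\omega_Z(G-S)$ be the number of components of $G-S$ that meet $Z$. The pair $(G,Z)$ is *$t$-tough* if
$$|S|\ge t\,\omega_Z(G-S)\qquad\text{whenever }\omega_Z(G-S)\ge2 .$$
A *fractional cycle through $Z$* is a vector $x\in\mathbb R_{\ge0}^E$ such that

- $x(\partial v)\le2$ for every $v\in V$, and
- $x(\partial U)\ge2$ whenever both $U$ and $V\setminus U$ meet $Z$.

For $Z=V$ and $|V|\ge3$, these are Chvátal's toughness [4] and the fractional Hamiltonian cycles of Scheinerman and Ullman [11]. Indeed, all degrees $x(\partial v)$ then equal 2, and the constraint for $U=\{u,v\}$ gives $x_{uv}\le1$.

Positive conductances on a connected graph define a random spanning tree, chosen with probability proportional to the product of its conductances. The *resistance curvature* of a vertex $v$ is $\kappa_v=1-\frac12\mathbb E\deg(v)$, where the degree is taken in this tree. The curvatures sum to 1. Following Devriendt [5], a graph is *RP* if some conductances make every $\kappa_v$ positive, and *RN* if some conductances make every $\kappa_v$ nonnegative.

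### Previous results

Chvátal's conjecture that sufficiently tough graphs are Hamiltonian is open, and no toughness below $9/4$ suffices [1]. Let $t^*_{\rm FH}$ be the infimum of those $t$ for which every $t$-tough graph on at least three vertices is fractionally Hamiltonian. Define $t^*_{\rm RP}$ and $t^*_{\rm RN}$ in the same way.

- Scheinerman and Ullman [11, §2.3] proved $t^*_{\rm FH}\ge3/2$ in 1997. They conjectured that toughness 2 suffices.
- Wang [12] proved that fractionally Hamiltonian graphs are RP and that $t^*_{\rm RN}\ge3/2$. Wang also showed that a connected graph that is not fractionally Hamiltonian has a non-Hamiltonian chordal spanning supergraph. With the theorem of Kabela and Kaiser [10], this gave $t^*_{\rm FH}\le10$.
- The recent preprint [13] proves that 2-tough chordal graphs are Hamiltonian and deduces the Scheinerman–Ullman conjecture.

The best previous bounds were therefore
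$$\tfrac32\le t^*_{\rm RN}\le t^*_{\rm RP}\le t^*_{\rm FH}\le2 .$$

### New results

**Theorem 1.** *Suppose that $|S|\ge\frac53\big(\omega_Z(G-S)-1\big)$ for every $S\subseteq V$. Then $G$ has a fractional cycle through $Z$. In particular, every $\frac53$-tough pair has one, and every $\frac53$-tough graph on at least three vertices is fractionally Hamiltonian.*

**Theorem 2.** *The constant in Theorem 1 is best possible. For every $t<\frac53$ there is a $t$-tough pair $(G,Z)$ with no fractional cycle through $Z$.*

**Theorem 3.** *The three thresholds coincide, and*
$$\frac{13}8+\frac1{1440}\ \le\ t^*_{\rm RN}=t^*_{\rm RP}=t^*_{\rm FH}\ \le\ \frac53 .$$

**Corollary 4.** *Every $\frac53$-tough graph on $n\ge3$ vertices has positive conductances for which $\kappa_v=1/n$ at every vertex.*

Theorems 1 and 2 settle the threshold problem for prescribed vertex sets. For $Z=V$ we do not determine the exact value. Theorem 3 improves both known bounds and narrows the interval from $[1.5,\,2]$ to $[1.6256,\,1.6667]$.

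### Method

Our results are related to the work of Devriendt and Mulas [6]. They observe that a matroid has a measure on its bases with constant marginals exactly when a family of density inequalities holds. Averaging degrees over such a measure, they prove that connected regular uniformly dense graphs are 1-tough. They also show that, for real matroids, a measure of this kind with full support can be made determinantal by rescaling.

We go in the opposite direction, from toughness to a measure with constant expected degrees. Duality turns toughness into a family of density inequalities in a cographic matroid (Section 2). Averaging these over a measure with constant marginals already gives the constant 2. To reach $5/3$, we track the largest violation of the density inequalities with a rounded potential function (Section 3). Rescaling then gives Corollary 4 (Section 5).

## 2. Ball models

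We call the vertices of an auxiliary tree *nodes*, and write $d$ for distance in that tree.

A *model* of $(G,Z)$ consists of a tree $T$ with at least one edge, a map $\varphi:V\to V(T)$, and integers $r_v\ge0$, such that:

**(M1)** $d(\varphi(u),\varphi(v))\le r_u+r_v$ for every $uv\in E$.

**(M2)** Every leaf of $T$ equals $\varphi(v)$ for some terminal $v$ with $r_v=0$.

We regard $v$ as a ball with centre $\varphi(v)$ and radius $r_v$. The *surplus* of the model is
$$\sigma=|E(T)|-\sum_v r_v .$$

The next lemma uses standard uncrossing [8]. Wang [12] uses a similar tree with balls of equal radius. Our radii play the role of the control zones of Jünger and Pulleyblank [9].

**Lemma 5.** *$G$ has no fractional cycle through $Z$ if and only if $(G,Z)$ has a model with positive surplus.*

*Proof.* Given a model, root $T$ anywhere. For $e\in E(T)$, let $U_e$ be the set of vertices mapped to the side of $e$ not containing the root. By (M1), every $x\ge0$ satisfies
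$$\sum_{e\in E(T)}x(\partial U_e)=\sum_{uv\in E}x_{uv}\,d(\varphi(u),\varphi(v))\le\sum_v r_v\,x(\partial v).\tag{1}$$
By (M2), both $U_e$ and its complement meet $Z$. A fractional cycle through $Z$ therefore forces $\sigma\le0$.

Conversely, suppose there is no fractional cycle through $Z$. Fix $z_0\in Z$, and let $\mathcal U$ be the family of subsets of $V\setminus\{z_0\}$ that meet $Z$. Apply Farkas' lemma and clear denominators. This gives a multiset $\mathcal F$ of members of $\mathcal U$ and integers $r_v\ge0$ with
$$|\mathcal F|>\sum_v r_v,\qquad |\{U\in\mathcal F:uv\in\partial U\}|\le r_u+r_v\quad(uv\in E).\tag{2}$$
Call the left side of the second inequality the *load* of $uv$. Choose a solution of (2) that minimizes $|\mathcal F|$ and, subject to this, minimizes $\sum_{U\in\mathcal F}|U||V\setminus U|$.

Suppose that $U,U'\in\mathcal F$ intersect and neither contains the other. If $U\cap U'$ meets $Z$, replace them by $U\cap U'$ and $U\cup U'$. Otherwise replace them by $U\setminus U'$ and $U'\setminus U$. The new sets lie in $\mathcal U$, and no load increases. The sum being minimized drops by $2|U\setminus U'||U'\setminus U|$ in the first case and by $2|U\cap U'||V\setminus(U\cup U')|$ in the second. Both amounts are positive, a contradiction. Hence $\mathcal F$ is laminar.

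Let $T$ be the inclusion tree of $\mathcal F\cup\{V\}$, with equal sets arranged in a chain. Let $\varphi(v)$ be the lowest node containing $v$. The edges of $T$ correspond to the members of $\mathcal F$, and the load of $uv$ is $d(\varphi(u),\varphi(v))$. So (M1) holds and the surplus is positive.

Each edge of $T$ has terminals on both sides. Hence, for every leaf $\lambda$, the set $Y=\varphi^{-1}(\lambda)$ contains a terminal. Suppose that all terminals in $Y$ have positive radius. Lower each of these radii by 1, and delete the member of $\mathcal F$ corresponding to the edge at $\lambda$. Loads on $\partial Y$ drop by 1, and loads on $E[Y]$ are zero. Thus (2) still holds, contradicting the minimality of $|\mathcal F|$. This proves (M2). ∎

A ball *covers* an edge of $T$ if it contains both ends. For $X\subseteq E(T)$, let $N(X)$ be the set of balls that cover at least one edge of $X$.

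Call $X$ *admissible* if every component of $T-X$ contains a leaf of $T$. The admissible sets are the independent sets of the cographic matroid of the multigraph obtained from $T$ by identifying all its leaves.

**Lemma 6.** *In any model, every admissible set $X$ satisfies $\omega_Z(G-N(X))\ge|X|+1$.*

*Proof.* Let $uv\in E$. By (M1), each edge on the path from $\varphi(u)$ to $\varphi(v)$ is covered by $u$ or by $v$. So $\varphi$ maps each component of $G-N(X)$ into a single component of $T-X$. Each of the $|X|+1$ components of $T-X$ contains the centre of a terminal of radius 0, and such a terminal is not in $N(X)$. ∎

**Remark.** For a $t$-tough pair, Lemma 6 gives the density inequalities $t|X|\le|N(X)|$. Root $T$ at a leaf and sort its edges into levels by distance from the root. The levels are admissible, and counting measure on them has marginal 1 at every edge. A ball of radius $r$ covers edges in at most $2r$ levels. Summing over the levels gives $t|E(T)|\le2\sum_v r_v$. With Lemma 5, this is a short proof of the Scheinerman–Ullman conjecture.

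## 3. An inequality for balls in a tree

**Proposition 7.** *Let $T$ be a tree with at least one edge. Take a finite family of balls in $T$, with repetitions allowed, centred at nodes and with integer radii $r_v\ge0$. If $5|X|\le3|N(X)|$ for every admissible $X$, then $|E(T)|\le\sum_v r_v$.*

Theorem 1 follows at once. By Lemma 6, its hypothesis gives $5|X|\le3|N(X)|$ for all admissible $X$ in every model. So no model has positive surplus, and Lemma 5 applies.

### 3.1 The potential function

For integers $a,b$, put
$$f(a)=\Big\lceil\frac{2a}3\Big\rceil=a-\Big\lfloor\frac a3\Big\rfloor,\qquad 
g(a,b)=\min\Big\{2\Big\lfloor\frac a3\Big\rfloor,\Big\lfloor\frac{2b}3\Big\rfloor\Big\},\qquad F(a,b)=f(a)+g(a,b).$$
The functions $f$ and $g$ are nondecreasing in each variable, and $f(a-3)=f(a)-2$.

**Lemma 8.**

1. $F(a,b)\le4a/3$.
2. $f(b+5)\ge g(a,b)+4$.
3. *If $a=a_1+a_2$ and $b=\max\{a_1+b_2,\ a_2+b_1\}$, then $F(a,b)\ge F(a_1,b_1)+F(a_2,b_2)$.*

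*Proof.* Part 1 holds because $F(a,b)\le a+\lfloor a/3\rfloor$. Part 2 holds because $f(b+5)=\lfloor2b/3\rfloor+4$.

For part 3, write $a_i=3q_i+\rho_i$ with $\rho_i\in\{0,1,2\}$, and assume by symmetry that $\rho_1\ge\rho_2$. Put $g_i=g(a_i,b_i)$ and $\varepsilon=\lfloor a/3\rfloor-q_1-q_2\in\{0,1\}$. Then $f(a)=f(a_1)+f(a_2)-\varepsilon$, so we need $g(a,b)\ge g_1+g_2+\varepsilon$.

The first term in the minimum defining $g(a,b)$ satisfies
$$2\lfloor a/3\rfloor=2q_1+2q_2+2\varepsilon\ge g_1+g_2+\varepsilon .$$
For the second term, note that $\varepsilon=1$ forces $\rho_1=2$. So in all cases $\lfloor2a_1/3\rfloor\ge2q_1+\varepsilon\ge g_1+\varepsilon$. Since $b\ge a_1+b_2$,
$$\lfloor2b/3\rfloor\ge\lfloor2a_1/3\rfloor+\lfloor2b_2/3\rfloor\ge g_1+\varepsilon+g_2 .\qquad∎$$

### 3.2 Rooted systems

A *rooted system* $H$ is a tree with root $z$, together with a finite family of balls centred at its nodes and with nonnegative integer radii. We use the following terms.

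- A *tip* is a node of $H$ with no children.
- The *depth* of an edge is the distance from $z$ to its lower end.
- The *reach* of a ball is its radius minus the distance from its centre to $z$. It may be negative.
- A set $X\subseteq E(H)$ is *valid* if every component of $H-X$ not containing $z$ contains a tip.
- A set $X$ is *strongly valid* if every component of $H-X$ contains a tip.

For each integer $s\ge1$, let $M_s$ be the number of balls of reach at least $s$, and put
$$\pi_s(X)=5|X|-3\,\big|\{v\in N(X): v\text{ has reach less than }s\}\big| .$$
Let $A_s$ be the maximum of $\pi_s(X)$ over valid sets $X$ all of whose edges have depth at least $s$. Let $B_s$ be the same maximum over strongly valid sets.

The empty set is strongly valid, so both maxima exist. The numbers $A_s,B_s,M_s$ vanish for large $s$, so we may define
$$\Phi(H)=\sum_{s\ge1}\big(F(A_s,B_s)-4M_s\big).$$

**Lemma 9.** *Every rooted system satisfies $\Phi(H)\ge4\big(|E(H)|-\sum_v r_v\big)$.*

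*Proof.* Both sides vanish for a single node with no balls. Every rooted system is built from such nodes by the three operations below. We show that each preserves the inequality.

**Adding a ball of radius $r$ at the root.** For $s\le r$, the new ball is not counted in $\pi_s$. For $s>r$, it covers no edge of depth at least $s$. So all $A_s$ and $B_s$ are unchanged, while $M_1,\dots,M_r$ each increase by 1. Both sides decrease by $4r$.

**Identifying the roots of two systems $H^1,H^2$, each with at least one edge.** A set $X^1\cup X^2$, with $X^i\subseteq E(H^i)$, is valid exactly when both parts are valid. It is strongly valid exactly when, in addition, at least one part is strongly valid.

A ball of one system with reach less than $s$ covers no edge of depth at least $s$ in the other. Hence $\pi_s$ is additive on the sets defining $A_s$ and $B_s$, and
$$A_s=A_s^1+A_s^2,\qquad B_s=\max\{A_s^1+B_s^2,\ A_s^2+B_s^1\},\qquad M_s=M_s^1+M_s^2 .$$
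By Lemma 8(3), $\Phi(H)\ge\Phi(H^1)+\Phi(H^2)$. The right side of the claimed inequality is additive.

**Attaching a new root $z'$ by an edge $e=zz'$.** Primes refer to the new system. Reaches decrease by 1 and depths increase by 1, so $M'_s=M_{s+1}$. Valid sets stay valid, and strongly valid sets stay strongly valid. We claim that, for $s\ge1$,
$$A'_s\ge A_{s+1},\qquad B'_s\ge B_{s+1},\tag{3}$$
$$A'_{s+1}\ge A_s-3(M_s-M_{s+2}),\tag{4}$$
$$A'_1\ge B_1+5-3(M_1-M_2).\tag{5}$$

Inequalities (3) hold because $\pi'_s(X)=\pi_{s+1}(X)$ for every $X\subseteq E(H)$.

For (4), take a set $X$ attaining $A_s$. Its edges now have depth at least $s+1$. A ball counted in $\pi'_{s+1}(X)$ but not in $\pi_s(X)$ has old reach $s$ or $s+1$. There are at most $M_s-M_{s+2}$ such balls.

For (5), take a strongly valid set $X$ attaining $B_1$. Then $X\cup\{e\}$ is valid. Only balls of old reach at least 1 cover $e$. So a ball counted in $\pi'_1(X\cup\{e\})$ but not in $\pi_1(X)$ has old reach exactly 1. There are at most $M_1-M_2$ such balls.

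Apply $f$ to (5) and (4), and use Lemma 8(2) and the identity $\sum_{s\ge1}(M_s-M_{s+2})=M_1+M_2$. This gives
$$\sum_{s\ge1}f(A'_s)\ \ge\ g(A_1,B_1)+4-2(M_1-M_2)+\sum_{s\ge1}f(A_s)-2(M_1+M_2).$$
By (3),
$$\sum_{s\ge1}g(A'_s,B'_s)\ \ge\ \sum_{s\ge2}g(A_s,B_s).$$
Adding these two inequalities yields
$$\sum_{s\ge1}F(A'_s,B'_s)\ge\sum_{s\ge1}F(A_s,B_s)+4-4M_1 .$$
Since $\sum_sM'_s=\sum_sM_s-M_1$, we obtain $\Phi(H')\ge\Phi(H)+4$, as required. ∎

*Proof of Proposition 7.* Root $T$ at a leaf. Then every valid set $X$ is admissible, so
$$\pi_s(X)\le5|X|-3|N(X)|+3M_s\le3M_s .$$
Thus $A_s\le3M_s$, and Lemma 8(1) gives $F(A_s,B_s)\le4M_s$ for every $s$. Hence $\Phi\le0$, and Lemma 9 completes the proof. ∎

## 4. Lower bounds

Throughout this section, $0<t\le2$.

### 4.1 Gadgets

A *gadget* is a connected graph $H$ with the following data:

- a terminal set $Z$;
- a model on a rooted tree, in which (M2) is required only for leaves other than the root;
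- a clique $P$ of *ports*, whose balls have reach at least $0$;
- a vertex set $W\supseteq P$, whose balls have reach at least $-4$.

Its *height* is the largest distance from the root to a node.

For $S\subseteq V(H)$, let $n_P(S)$ be the number of components of $H-S$ that meet $Z$ and avoid $P$. Define $n_W(S)$ in the same way. The gadget has *type* $(\alpha,\beta,\gamma)$ if the following bounds hold:

- $t\,n_P(S)-|S|\le\alpha$ for every $S$;
- $t\,n_P(S)-|S|\le\beta$ whenever some component of $H-S$ meets both $P$ and $Z$;
- $t\,n_W(S)-|S|\le\gamma$ for every $S$.

We turn gadgets into tough graphs by joining the ports of many copies and adding universal vertices, as in [1].

**Lemma 10.** *Suppose a gadget has type $(\alpha,\beta,\gamma)$, height $h$ and surplus $\sigma>\alpha h$. Then some $t$-tough pair has no fractional cycle through its terminals. If every vertex of the gadget is a terminal, then some $t$-tough graph is not RN.*

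*Proof.* Take $k\ge2$ copies of the gadget and make all their ports into one clique. Add $m=\lceil\alpha k\rceil+2$ terminals, each adjacent to every other vertex. Call the resulting pair $(G,Z)$.

Suppose $\omega=\omega_Z(G-S)\ge2$. Then $S$ contains the $m$ added vertices. At most one component of $G-S$ contains a port, and every other component lies in a single copy. Therefore
$$t(\omega-1)\le(|S|-m)+\alpha k\le|S|-2 .$$
Since $t\le2$, the pair is $t$-tough.

Identify the roots of the $k$ trees, and place the added vertices at the root with radius $h$. This gives a model of $(G,Z)$ on a tree $T$ of height $h$. Its surplus is at least $k(\sigma-\alpha h)-3h$, which exceeds $h$ for large $k$. Lemma 5 gives the first assertion.

Now let $Z=V$, and suppose some conductances give $\kappa_v\ge0$ for all $v$. Let $y$ be the vector of edge probabilities of the random spanning tree. Then $y(\partial v)=2-2\kappa_v\le2$. Every nonempty set $U$ satisfies $y(E[U])\le|U|-1$, and hence
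$$y(\partial U)\ge2-2\sum_{v\in U}\kappa_v .$$
Each vertex lies in at most $h$ of the sets $U_e$ in (1), and $\sum_v\kappa_v=1$. So (1) gives $2|E(T)|-2h\le2\sum_v r_v$. The surplus is then at most $h$, a contradiction. ∎

### 4.2 Two basic gadgets

In this subsection, $\frac32\le t\le2$.

**The gadget $L$.** The graph is a single edge $ab$, with $a\in Z$, $P=\{b\}$ and $W=\{a,b\}$. The tree is a path of length 4 rooted at one end. Place $a$ at the other end with radius 0, and $b$ at the midpoint with radius 2.

The surplus is 2 and the height is 4. A component avoiding $P$ exists only when $S=\{b\}$. So $L$ has type $(t-1,0,0)$.

**The gadget $Q$.** The graph consists of a triangle $bb_1b_2$, two edges $a_1b_1$ and $a_2b_2$, and a vertex $c$ adjacent to the other five. Take $a_1,a_2\in Z$, $P=\{b,c\}$ and $W=V(Q)$.

The tree has three legs of length 2 and is rooted at the end of one leg. Place $c$ at the centre with radius 2. Place $b$ at the midpoint of the root leg and $b_1,b_2$ at the other two midpoints, all with radius 1. Place $a_i$ at the end of the leg of $b_i$, with radius 0. The surplus is $6-5=1$ and the height is 4.

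A component avoiding $P$ lies in the path $a_1b_1b_2a_2$, so $n_P(S)\le2$. If $n_P(S)\ge1$, then $c\in S$, and $|S|\ge2$ because $Q-c$ is connected. Deleting one vertex from $Q-c$ leaves at most one component avoiding $b$. So $n_P(S)=2$ requires $|S|\ge3$.

If $Z=\{a_1,a_2\}$ and some component meets both $P$ and $Z$, then $n_P(S)\le1$. Consequently $Q$ has type
$$(2t-3,\ 2t-3,\ 0)\ \text{ if } Z=V(Q),\qquad (2t-3,\ 0,\ 0)\ \text{ if } Z=\{a_1,a_2\}.\tag{6}$$

### 4.3 Joining gadgets

Given disjoint gadgets $H_1,\dots,H_p$, define $J(H_1,\dots,H_p)$ as follows. Add two vertices $b,c$ and put
$$P=\{b,c\},\qquad W=\{b,c\}\cup P_1\cup\dots\cup P_p .$$
Make $W$ a clique, and join $c$ to every vertex of every $W_i$. Old vertices keep their terminal status. We may choose whether $b$ and $c$ are terminals.

For the model, identify the old roots to a node $w$, and attach a path of length 4 from $w$ to a new root. Place $c$ at $w$ with radius 4, and $b$ at the midpoint of the new path with radius 2.

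All balls of $W$ contain $w$, and all balls of each $W_i$ meet the ball of $c$. So (M1) holds. The balls of $b$ and $c$ have reach 0, and all balls of $W$ have reach at least $-4$. The new surplus is $\sum_i\sigma_i-2$, and the new height is $4+\max_i h_i$.

**Lemma 11.** *If $H_i$ has type $(\alpha_i,\beta_i,\gamma_i)$, then $J(H_1,\dots,H_p)$ has type $(\max\{\mu,\nu\},\mu,\mu)$, where*
$$\mu=\max\Big\{\sum_i\gamma_i,\ \sum_i\alpha_i-1\Big\},\qquad \nu=t-2+\max_i\Big(\beta_i+\sum_{j\ne i}\alpha_j\Big).$$

*Proof.* Delete a set $S$, and put $S_i=S\cap V(H_i)$. At most one component meets the clique $W$; call it *central*. Every other component is a component of some $H_i-S_i$ that avoids $P_i$. If $c\notin S$, it also avoids $W_i$.

It follows that $t\,n_W(S)-|S|$ is at most $\sum_i\gamma_i$ when $c\notin S$, and at most $\sum_i\alpha_i-1$ when $c\in S$. In both cases it is at most $\mu$.

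We have $n_P(S)=n_W(S)$ unless there is a central component that meets $Z$ and avoids $P$. In that case $b,c\in S$, so the second condition in the definition of type does not apply to $S$. The central component contains a terminal of some $H_i$. Since $c\in S$, this terminal is connected to $P_i$ within $H_i-S_i$. The bound $\beta_i$ therefore applies to $S_i$, and
$$t\,n_P(S)-|S|\le t-2+\beta_i+\sum_{j\ne i}\alpha_j\le\nu.\qquad∎$$

Define $Q_1=Q$ and $Q_{k+1}=J(Q_k,Q_k,Q_k)$. Each $Q_k$ has surplus 1 and height $4k$.

### 4.4 Proof of Theorem 2

We may assume $\frac32\le t<\frac53$. Take only the copies of $a_1,a_2$ as terminals of $Q_k$. We claim that $Q_k$ has type $(\alpha_k,0,0)$, where
$$\alpha_k=\max\{0,\ 2-t-2^{k-1}(5-3t)\}.$$

For $k=1$ this is (6). For the inductive step, note that $\alpha_k\le2t-3<\frac13$. So in Lemma 11 we have $\mu=0$ and
$$\max\{\mu,\nu\}=\max\{0,\ t-2+2\alpha_k\}=\alpha_{k+1}.$$

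Since $5-3t>0$, we have $\alpha_k=0$ for large $k$. Lemma 10 applied to such a $Q_k$ proves the theorem. ∎

### 4.5 Proof of Theorem 3

The upper bound on $t^*_{\rm FH}$ is Theorem 1.

**Equality of the thresholds.** Fractionally Hamiltonian graphs are RP [12], and RP graphs are RN. So it suffices to turn a $t$-tough graph $G$ on at least three vertices that is not fractionally Hamiltonian into a $t$-tough graph that is not RN. Here $t>0$, so $G$ is connected, and $t<\frac53$ by Theorem 1.

By Lemma 5, $(G,V)$ has a model with positive surplus. Root it at a leaf $\varphi(a)$ with $r_a=0$. Let $P=W$ consist of $a$ and its neighbours, so $|P|\ge2$. By (M1), all balls of $P$ contain the root. We may therefore add edges to make $P$ a clique. This gives a gadget $H$ whose graph is still $t$-tough.

Suppose $n_P(S)\ge1$. If $H-S$ is disconnected, toughness gives $|S|\ge t\,n_P(S)$. If $H-S$ is connected, then $n_P(S)=1$ and $P\subseteq S$, so $|S|\ge2\ge t$. Hence $H$ has type $(0,0,0)$. Lemma 10 gives a $t$-tough graph that is not RN.

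**The lower bound.** Let $t=\frac{13}8+\eta$ with $0\le\eta<\frac1{1440}$, and make every vertex a terminal. Section 4.2 and Lemma 11 give the following types, surpluses and heights.

| Gadget | $\alpha$ | $\beta$ | $\gamma$ | $\sigma$ | $h$ |
|---|---|---|---|---|---|
| $L$ | $\frac58+\eta$ | $0$ | $0$ | 2 | 4 |
| $Q_1$ | $\frac14+2\eta$ | $\frac14+2\eta$ | $0$ | 1 | 4 |
| $Q_2=J(Q_1,Q_1,Q_1)$ | $\frac38+7\eta$ | $0$ | $0$ | 1 | 8 |
| $R_1=J(L,Q_2)$ | $\frac14+2\eta$ | $8\eta$ | $8\eta$ | 1 | 12 |
| $R_2=J(R_1,R_1,R_1)$ | $\frac18+13\eta$ | $24\eta$ | $24\eta$ | 1 | 16 |
| $R_3=J(R_2,R_2,R_2)$ | $72\eta$ | $72\eta$ | $72\eta$ | 1 | 20 |

For $Q_2$, $R_1$ and $R_2$, the entry $\alpha$ equals $\nu$. For $R_3$ we have $\nu=-\frac18+51\eta<0$, so the entry $\alpha$ equals $\mu$.

The gadget $R_3$ satisfies $\alpha h=1440\eta<1=\sigma$. By Lemma 10, some $t$-tough graph is not RN. Letting $\eta$ tend to $\frac1{1440}$ completes the proof. ∎

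## 5. Constant resistance curvature

We use two known facts about a connected graph on $n$ vertices.

- Its spanning tree polytope consists of the vectors $y\ge0$ with $y(E)=n-1$ and $y(E[U])\le|U|-1$ whenever $2\le|U|<n$ (Edmonds [7]).
- Every point in the relative interior of this polytope is the vector of edge probabilities of the random spanning tree for some positive conductances [5, §2]. This follows from Birch's theorem [3] and is the rescaling principle used in [6].

*Proof of Corollary 4.* By Theorem 1, $G$ has a fractional Hamiltonian cycle $x$. As in [12], put $y=(1-\frac1n)x$. Then $y(\partial v)=2-\frac2n$ for every $v$. For $2\le|U|<n$ we have $x(E[U])=|U|-\frac12x(\partial U)\le|U|-1$, and therefore
$$y(E[U])<|U|-1.\tag{7}$$

It remains to make all coordinates positive without changing the degrees. We use the standard argument for regularizability (compare [2]).

Let $\Gamma(Y)$ be the set of vertices with a neighbour in $Y$. We claim that $|\Gamma(Y)|>|Y|$ whenever $\emptyset\ne Y\ne V$. Put $I=Y\setminus\Gamma(Y)$.

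If $I$ is empty, then $\Gamma(Y)\supsetneq Y$ because $G$ is connected. Otherwise $I$ is independent and $\Gamma(I)$ is disjoint from $Y$, so $|\Gamma(Y)|\ge|Y\setminus I|+|\Gamma(I)|$. We have $|\Gamma(I)|>|I|$: this follows from toughness if $|I|\ge2$, and from 2-connectedness if $|I|=1$. The claim follows.

Fix an edge $uv$. By the claim and Hall's theorem, there is a bijection $V\setminus\{u\}\to V\setminus\{v\}$ sending each vertex to a neighbour. Extend it to a permutation $\theta$ of $V$ by setting $\theta(u)=v$. The sum of the indicator vectors of the edges $\{w,\theta(w)\}$, over $w\in V$, has degree 2 at every vertex and is positive on $uv$.

Averaging over all edges $uv$ and multiplying by $1-\frac1n$ gives a strictly positive vector $y'$ with all degrees equal to $2-\frac2n$. For small $\varepsilon>0$, the vector $(1-\varepsilon)y+\varepsilon y'$ is strictly positive, has total weight $n-1$, and satisfies (7). It therefore lies in the relative interior of the spanning tree polytope. The corresponding conductances give every vertex expected degree $2-\frac2n$, which means $\kappa_v=\frac1n$. ∎
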